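\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Notation}{Notation}
\newcommand{\K}{\mathbb K}\newcommand{\F}{\mathbb F}\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\Oh}{\mathcal O}\newcommand{\sB}{\mathcal B}\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}\newcommand{\sF}{\mathcal F}\newcommand{\sG}{\mathcal G}
\newcommand{\sL}{\mathcal L}\newcommand{\sP}{\mathcal P}\newcommand{\sR}{\mathcal R}
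\newcommand{\sT}{\mathcal T}\newcommand{\sV}{\mathcal V}\newcommand{\sZ}{\mathcal Z}
\newcommand{\m}{\mathfrak m}\newcommand{\J}{\mathfrak J}
\newcommand{\de}{\partial}\newcommand{\eps}{\varepsilon}
\newcommand{\Art}{\mathbf{Art}}\newcommand{\Def}{\mathbf{Def}}
\DeclareMathOperator{\Del}{Del}\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Har}{Har}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\smb}{sb}

\title[Joint deformations of singular schemes, sheaves and sections]{Joint Deformations of Singular Schemes,\\ Coherent Sheaves and Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a DG-Lie algebra of polydifferential operators controlling the deformations of a triple $(X,\sF,\sigma)$, where $X$ is any separated scheme of finite type over a field of characteristic $0$, $\sF$ is coherent and $\sigma\in H^0(X,\sF)$. If $X$ is closed in a smooth variety $Y$, the deformations over each Artin ring are described by a bounded complex of vector bundles on $Y$. We also prove that a normal variety admits a coherent DG-Lie model, on itself or on a nilpotent thickening, if and only if its singularities are rigid.
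\end{abstract}
\maketitle

\section{Introduction}

Let $\sigma$ be a global section of a coherent sheaf $\sF$ on a scheme $X$. When $X$ is a smooth variety, Iacono and Manetti \cite{IM} prove that the deformations of $(X,\sF,\sigma)$ are controlled by the derived global sections of
\begin{equation}\label{eq.IM}
\sP^*(X,\sE^*)\xrightarrow{e_s}\sE^*.
\end{equation}
Here $\sE^*$ is a finite locally free resolution of $\sF$, $s$ lifts $\sigma$, and $\sP^*(X,\sE^*)$ consists of first-order operators with scalar symbol. The strength of this model is its size: it is a bounded complex of vector bundles, whose bracket is a differential operator.

For singular $X$, controlling DG-Lie algebras can be produced by general methods: see Palamodov \cite{Pa} for complex spaces, Hinich \cite{H2} for sheaves of algebras, and Manetti--Meazzini \cite{MM} for separated schemes. They use derivations of a free resolution of $\Oh_X$. Such a resolution needs infinitely many generators unless $X$ is a local complete intersection \cite{AH}, and a free resolution of $\sF$ may be infinite already on a node. The terms of the resulting DG-Lie algebras are then infinite products, and the finiteness of \eqref{eq.IM} is lost.

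The purpose of this paper is to remove the smoothness assumption while keeping finite resolutions. We resolve the algebra $\Oh_X\oplus\sF$ by a bounded DG-algebra $\sT=\sB\oplus\sE$ of vector bundles on smooth ambient charts. In place of first-order operators we use the polydifferential Harrison cochains $\sP$ of $\sT$. The mapping cocone $\sC$ of the evaluation map
\[
\sP\xrightarrow{e_s}\check{\sC}(\sE)
\]
is a sheaf of DG-Lie algebras, filtered by the order of the operators. The \v Cech complex $\check{\sC}(\sE)$ reduces to $\sE$ when there is only one chart.

\begin{Theorem*}[Theorem \ref{thm.main}]
Let $X$ be a separated scheme of finite type, $\sF$ a coherent sheaf and $\sigma\in H^0(X,\sF)$. Let $L$ be the DG-Lie algebra of derived global sections of $\sC$.
\begin{enumerate}
\item The Deligne groupoid of $L$ is equivalent to the groupoid of deformations of $(X,\sF,\sigma)$.
\item The homotopy type of $L$ depends only on the triple. If $X$ is a smooth variety, it is the one defined by \eqref{eq.IM}.
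\item For every $p\ge1$, the subcomplex $F_p\sC$ of operators of order $\le p$ is quasi-isomorphic to $\sC$.
\item If $X$ is closed in a smooth variety $Y$, the deformations over an Artin ring $A$ are controlled by a bounded complex of vector bundles on $Y$ with a nilpotent bidifferential DG-Lie bracket. Only operators of order $\le p$ are needed when $\m_A^{p+1}=0$.
\end{enumerate}
\end{Theorem*}

No assumption is made on the singularities: $X$ may be reducible or nonreduced, and $\sF$ need not be perfect. Item (4) applies to every quasi-projective scheme.

One would like the literal analogue of \eqref{eq.IM}, a coherent sheaf of DG-Lie algebras on $X$ itself. Our second result shows that this does not exist in general, even for the triple $(X,\Oh_X,1)$, and even if thickenings of $X$ and brackets of arbitrary order are allowed.

\begin{Theorem*}[Theorem \ref{thm.rigid}]
The deformations of a normal variety $X$ have a coherent DG-Lie model on some nilpotent thickening of $X$, in the sense of Definition \ref{def.model}, if and only if Schlessinger's sheaf $\sT^1_X$ vanishes.
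\end{Theorem*}

Thus, for a normal variety with a nonrigid singularity, a coherent model cannot live on any finite neighbourhood of $X$. On the whole of $Y$, the order in (4) can be bounded independently of $A$ for complete intersections (Example \ref{ex.smooth}). We do not know whether some model on $Y$ achieves this for every $X$.

To prove the first theorem, we show that a Maurer--Cartan element maps to the deformation it defines by a \emph{differential operator}. All lifting problems can then be solved using the projectivity of jet bundles, and descent of Deligne groupoids does the rest. For the second theorem, we extract an anchor map from any bidifferential bracket, as an eigenvalue of the symbols of the adjoint representation.

Several ingredients are borrowed. Harrison cochains serve as a tangent Lie algebra in \cite{SS,CK}. Polydifferential Hochschild cochains on smooth spaces appear in \cite{Ko,Ye}. Taking products of charts goes back to \cite{Pa}.

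\begin{Notation}
$\K$ is a field of characteristic $0$. Schemes are separated and of finite type over $\K$, and varieties are integral schemes. $\Art_\K$ is the category of local Artin $\K$-algebras $A$ with residue field $\K$, and $\m=\m_A$ is the maximal ideal. Vector bundles have finite rank.
\end{Notation}

\section{A review of Deligne groupoids and Harrison complexes}

Let $N$ be a nilpotent DG-Lie algebra, and put $d_\xi=d+[\xi,-]$ for $\xi\in N^1$. The objects of the Deligne groupoid $\Del(N)$ are the Maurer--Cartan elements. The morphisms $\xi\to\xi'$ are the $e^a\in\exp(N^0)$ with $e^a*\xi=\xi'$, taken modulo $\exp(d_\xi N^{-1})$. We have $e^a*\xi=\xi$ if and only if $d_\xi a=0$. For any DG-Lie algebra $L$ we write $\Del_L(A)=\Del(L\otimes\m)$; see \cite{Ma}.

Since $\Del(N)$ is the fundamental groupoid of the Maurer--Cartan simplicial set (see \cite{Be}), the filtered Goldman--Millson theorem gives the following.

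\begin{Theorem}[\cite{DR}]\label{thm.GM}
Let $N,N'$ be DG-Lie algebras with finite filtrations by subcomplexes $N=N_1\supseteq N_2\supseteq\cdots$ such that $[N_i,N_j]\subseteq N_{i+j}$, and likewise for $N'$. A filtered morphism $N\to N'$ that is a quasi-isomorphism on graded pieces induces an equivalence $\Del(N)\to\Del(N')$.
\end{Theorem}

We write $\Tot$ both for the Thom--Whitney totalization and for the groupoid of descent data. The next theorem extends results of \cite{H1,FIM}.

\begin{Theorem}[\cite{ILM}]\label{thm.descent}
Let $L_\bullet$ be a semicosimplicial DG-Lie algebra with $H^k(L_n)=0$ for all $n$ and all $k<0$. Then $\Del_{\Tot(L_\bullet)}\simeq\Tot(\Del_{L_\bullet})$.
\end{Theorem}

Let $k$ be a $\Q$-algebra, $Q$ a commutative DG $k$-algebra in degrees $\le0$, possibly without unit, and $Q\to R$ a morphism to a commutative $k$-algebra. The Harrison chain complex is
\[
\Har^k(Q)=\bigoplus_{n\ge1}R\otimes_k\bigl(Q[1]^{\otimes_k n}/\text{shuffle products}\bigr)[-1],
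\]
with the Hochschild differential. We omit $k$ when $k=\K$. The quotient by shuffles is the direct summand defined by an idempotent of $\Q[S_n]$. We need the first Hodge component of the graded Hochschild--Kostant--Rosenberg theorem.

\begin{Theorem}[{\cite{Qu}, \cite[Sections 3.4, 4.5, 5.4]{Lo}}]\label{thm.HKR}
Suppose that $Q$ is unital and, as a graded algebra, is free commutative over a localization of a smooth $k$-algebra. Then the map $\Har^k(Q)\to R\otimes_Q\Omega_{Q/k}$, equal to $r\otimes a\mapsto r\,da$ for $n=1$ and to zero for $n>1$, is a quasi-isomorphism.
\end{Theorem}

\section{Finite resolutions of triples}

An \emph{atlas} of $X$ is a finite ordered open cover $\{U_i\}_{i\in I}$ such that the inclusions $U_i\to X$ are affine morphisms, together with closed embeddings $U_i\subseteq Y_i$ into smooth varieties. Every finite affine cover underlies an atlas. A closed embedding of $X$ into a smooth variety is an atlas with one chart.

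The letters $\alpha,\beta,\gamma$ denote nonempty subsets of $I$. Since $X$ is separated, $U_\alpha=\bigcap_{i\in\alpha}U_i$ is closed in $Y_\alpha=\prod_{i\in\alpha}Y_i$. We write $j_\alpha\colon U_\alpha\to X$ for the inclusion and $\mathrm{pr}\colon Y_\beta\to Y_\alpha$ for the projections.

\begin{Definition}
A \emph{module} $M$ on the atlas is a family of coherent sheaves $M_\alpha$ on $Y_\alpha$, with transitive maps $\mathrm{pr}^*M_\alpha\to M_\beta$ for $\alpha\subseteq\beta$. A coherent sheaf $W$ on $Y_\alpha$ defines a module $\langle W\rangle$, equal to $\mathrm{pr}^*W$ at $\beta\supseteq\alpha$ and to $0$ elsewhere. A module is \emph{cellular} if it has a finite filtration whose quotients are of the form $\langle W\rangle$, with $W$ a vector bundle on some $Y_\alpha$.
\end{Definition}

Coherent sheaves on $X$ define modules by restriction to the $U_\alpha$. The module $\Omega=(\Omega_{Y_\alpha})_\alpha=\bigoplus_i\langle\Omega_{Y_i}\rangle$ is cellular. With one chart, cellular modules are just vector bundles.

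\begin{Lemma}\label{lem.cell}
Cellular modules are closed under extensions, tensor products and direct summands. Every module is a quotient of a cellular one. In a resolution by cellular modules, the $\ell$-th syzygy is cellular for $\ell\ge\dim Y_I+|I|$.
\end{Lemma}

\begin{proof}
Extensions are clear. For bundles $W$ on $Y_\alpha$ and $W'$ on $Y_\beta$, we have $\langle W\rangle\otimes\langle W'\rangle=\langle\mathrm{pr}^*W\otimes\mathrm{pr}^*W'\rangle$, formed on $Y_{\alpha\cup\beta}$. Choosing vector bundles $W_\alpha$ that surject onto $M_\alpha$ \cite[Exercise III.6.8]{Ha}, we get a surjection $\bigoplus\langle W_\alpha\rangle\to M$.

For a bounded complex of modules $M$, put $M_\emptyset=0$. Let $K_\beta(M)$ be the total complex of the cube $(\mathrm{pr}^*M_\alpha)_{\alpha\subseteq\beta}$, with $M_\beta$ unshifted. The functor $K_\beta$ is exact. For $W$ on $Y_\alpha$, we have $K_\alpha\langle W\rangle=W$, and $K_\beta\langle W\rangle$ is acyclic for $\beta\ne\alpha$.

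We claim that $M$ is quasi-isomorphic to a cellular module if and only if every $K_\beta(M)$ is quasi-isomorphic to a vector bundle in degree $0$. Necessity is clear. For sufficiency, use induction on the number of $\beta$ such that $K_\beta(M)$ is not acyclic. If there are none, then every $M_\beta$ is acyclic, by induction on $|\beta|$. Otherwise take a minimal such index $\alpha$. Then $M_\gamma$ is acyclic for $\gamma\subsetneq\alpha$, so $M_\alpha\simeq K_\alpha(M)$. The inductive hypothesis applies to the cone of $\langle M_\alpha\rangle\to M$, and the long exact sequence proves the claim.

This criterion passes to direct summands. Finally, for a module $M$, every $K_\beta(M)$ has Tor-amplitude in $[-\dim Y_I-|I|,0]$. Each passage to a syzygy raises the lower bound by one, until it reaches $0$.
\end{proof}

A \emph{weighted algebra} is a commutative DG-algebra $B\oplus E$, not necessarily unital, where $B$ is a DG-subalgebra and $E$ is a DG-ideal of square zero. We give $B$ weight $0$ and $E$ weight $1$. All linear and multilinear maps between weighted objects are required to preserve the total weight. Our basic example is
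\[
\sR=\Oh_X\oplus\sF .
\]

\begin{Definition}
A \emph{resolution} of $(X,\sF,\sigma)$ on an atlas consists of:
\begin{itemize}
\item a weighted algebra $\sT=\sB\oplus\sE$ in the category of modules, with cellular terms, concentrated in degrees $[-\ell,0]$ for some $\ell$;
\item a quasi-isomorphism of algebras $\eps\colon\sT\to\sR$;
\item a $0$-cocycle $s=(s_\alpha)$ in the total \v Cech complex $\bigoplus_\alpha\Gamma(Y_\alpha,\sE_\alpha)[1-|\alpha|]$, such that $\eps(s_{\{i\}})=\sigma|_{U_i}$.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{lem.res}
Every atlas carries a resolution. Two resolutions on atlases indexed by $I'$ and $I''$ are the restrictions of one resolution on the atlas indexed by $I'\sqcup I''$.
\end{Lemma}

\begin{proof}
Let $W$ be a cellular module placed in degree $-k\le0$ and weight $w\in\{0,1\}$, with $(k,w)\neq(0,0)$. To adjoin $W$ to $\sT$ means to pass to $(\sT\otimes\Sym W)\oplus\Sym^{>0}W$, modulo weights $\ge2$. By Lemma \ref{lem.cell}, the terms remain cellular.

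Start from $\bigoplus_\gamma\langle\Oh_{Y_\gamma}\rangle u_\gamma$ in degree and weight $0$, with $u_\beta u_\gamma=u_{\beta\cup\gamma}$ and $\eps(u_\gamma)=1$. It surjects onto $\Oh_X$. In order of increasing $|\alpha|$, adjoin $\langle\Oh_{Y_\alpha}\rangle s_\alpha$, with $\de s_\alpha$ prescribed by the cocycle condition. Adjoin generators of degree $0$ and weight $1$ to make $\eps$ surjective. Then kill cycles degree by degree. Finally divide by the DG-ideal $\sT^{<-\ell}\oplus\de\sT^{-\ell-1}$ for large $\ell$, as in \cite[Section 2.1]{Av}. The last term is cellular by Lemma \ref{lem.cell}.

For the second statement, extend $\sT'$ to $I'\sqcup I''$ by $\beta\mapsto\mathrm{pr}^*\sT'_{\beta\cap I'}$, with $\sT'_\emptyset=0$, and do the same for $\sT''$. Repeat the construction, starting from $\sT'\oplus\sT''\oplus(\sT'\otimes\sT'')$ modulo weights $\ge2$. New generators are needed only at those $\alpha$ that meet both $I'$ and $I''$. Neither they nor a truncation with large $\ell$ change the values at subsets of $I'$ or $I''$.
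\end{proof}

\section{DG-Lie algebras of polydifferential operators}

Fix a resolution. For a module $M$, let $\widehat M_\alpha$ be the completion of $M_\alpha$ along $U_\alpha$. For an open set $V\subseteq X$, put $V_\alpha=V\cap U_\alpha$ and
\[
\widehat M(V)=\bigl(\Gamma(V_\alpha,\widehat M_\alpha)\bigr)_\alpha,\qquad
S=\widehat\Oh(V),\quad T=B\oplus E=\widehat\sT(V),\quad R=\widehat\sR(V).
\]
These are diagrams indexed by the $\alpha$. If $V$ is affine, then so is every $V_\alpha$. By \cite[Section 10.10]{EGA}, $M\mapsto\widehat M(V)$ is then an exact functor to diagrams of finitely generated $S$-modules. It sends $\langle W\rangle$, for a bundle $W$ on $Y_\alpha$, to the diagram induced from a projective $S_\alpha$-module. Hence \emph{cellular modules give projective diagrams}.

Let $\J$ be the ideal of the small diagonal in $Y_\alpha^{n+1}$. An $n$-linear differential operator of total order $\le p$ on $M_1\times\dots\times M_n$ is a linear map defined on the jet module
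\[
J^p(M_1,\dots,M_n)=(\Oh\boxtimes M_1\boxtimes\dots\boxtimes M_n)/\J^{p+1}.
\]
The same description holds after completion, because differential operators are adically continuous. On diagrams, \emph{operator} means a family of such operators commuting with the transition maps. If the $M_i$ are cellular, then so is $J^p$, since it is filtered with quotients
\begin{equation}\label{eq.jets}
M_1\otimes\dots\otimes M_n\otimes\Sym^q(\Omega^{\oplus n}),\qquad 0\le q\le p .
\end{equation}

Let $N$ be a bounded graded diagram of $S$-modules of weights $0$ and $1$, with weight one part $N'$. Let $P^k(N)$ be the space of sequences $\phi=(\phi_n)_{n\ge1}$ of $n$-linear operators
\[
\phi_n\colon T[1]\times\dots\times T[1]\to N[1]
\]
of degree $k$ that vanish on shuffle products. Before shifting, $\phi_n$ has degree $k+1-n$, so only finitely many $n$ occur for each $k$. Put
\[
\check C(N')=\bigoplus_\alpha N'_\alpha[1-|\alpha|],\qquad C(N)=P(N)\oplus\check C(N')[-1].
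\]
Let $F_pC(N)$, for $p\ge0$, consist of the pairs $(\phi,x)$ in which every $\phi_n$ has order $\le p$.

On $P(T)$ we have the Gerstenhaber bracket, which is the graded commutator of
\[
\phi\circ\psi=\sum_{n,k,i}\phi_n(1^{\otimes i}\otimes\psi_k\otimes1^{\otimes n-i-1}).
\]
The differential and the product of $T$ form an element $m=(m_1,m_2)\in F_0P^1(T)$ with $m\circ m=0$. So $P(T)$ is a DG-Lie algebra with differential $[m,-]$. It acts on the complex $\check C(E)[-1]$ through $\phi\mapsto\phi_1$. In the semidirect product $C(T)$, the cocycle $s$ is a Maurer--Cartan element, and we add $[s,-]$ to the differential.

\begin{Definition}
We denote by $\sP$ and $\sC$ the sheaves of DG-Lie algebras $V\mapsto P(T)$ and $V\mapsto C(T)$ on $X$.
\end{Definition}

Thus $\sC$ is the mapping cocone of $e_s\colon\phi\mapsto\phi_1(s)$. It is the union of the subcomplexes $F_p\sC$, and $[F_p\sC,F_q\sC]\subseteq F_{p+q}\sC$. The same formulas make $C(R)$ and $C(\ker\eps)$ into filtered complexes.

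\begin{Lemma}\label{lem.acyclic}
Each $F_p\sC^k$ is a finite iterated extension of sheaves $j_{\alpha*}\widehat W$, with $W$ a vector bundle on $Y_\alpha$. If $V$ is affine, then:
\begin{enumerate}
\item $F_pC(-)$ and $C(-)$ are exact on diagrams of finitely generated $S$-modules;
\item $F_pC(\ker\eps)$ and $C(\ker\eps)$ are acyclic;
\item $\sC(V)$ has no negative cohomology.
\end{enumerate}
\end{Lemma}

\begin{proof}
The $n$-linear part of $F_pP(N)$ is the space of linear maps to $N$ from the completion of a direct summand of $J^p(\sT,\dots,\sT)$, up to a shift. This summand is cellular, which gives the first assertion and (1).

The subcomplex $\check C((\ker\eps)')[-1]$ of $F_pC(\ker\eps)$ is acyclic. Filter the quotient by the number of arguments; this filtration is finite in each degree. Every graded piece is the complex of maps from a bounded complex of projective diagrams to the acyclic complex $\ker\eps$. This proves (2). Consequently $C(T)\simeq C(R)$, and $C(R)$ is concentrated in degrees $\ge0$.
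\end{proof}

The next lemma is the reason why first-order operators compute all the cohomology.

\begin{Lemma}\label{lem.key}
Let $x\in U_\alpha$, and denote here by $S,T,R$ the stalks at $x$ of $\Oh_{Y_\alpha},\sT_\alpha,\sR$. Then $\Har(T)\to\Har(T)/\J^{p+1}$ is a quasi-isomorphism for every $p\ge1$.
\end{Lemma}

\begin{proof}
Let $Q\to R$ be any morphism of commutative DG $S$-algebras, where $Q$ lies in degrees $\le0$, has flat terms, and may lack a unit. The powers of $\J=\ker(S^{\otimes n+1}\to S)$ filter $\Har(Q)$ by subcomplexes. By \eqref{eq.jets},
\begin{equation}\label{eq.gr}
\operatorname{gr}_\J\Har(Q)=\Har^S(Q\otimes_S\Sym_S\Omega_S),
\end{equation}
where $\Omega_S$ has filtration degree $1$ and maps to zero in $R$. Indeed, write $f_i$ for $f\in S$ placed in the $i$-th factor, the coefficient factor having index $0$. Then $f_i-f_0$ corresponds to $df$ in the $i$-th factor, and this identification commutes with the face maps.

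It follows that a quasi-isomorphism between two such algebras over $R$ induces quasi-isomorphisms on $\Har$ and on every $\Har/\J^{p+1}$. Let $Q\to R$ be a unital Koszul--Tate resolution over $S$. A free nonunital resolution of $R$ maps quasi-isomorphically to both $T$ and $Q$. So we may replace $T$ by $Q$.

Consider the quasi-isomorphism $h\colon\Har(Q)\to R\otimes_Q\Omega_{Q/\K}$ of Theorem \ref{thm.HKR}. By the Leibniz rule, $h$ sends $\J\Har(Q)$ into $R\otimes_S\Omega_S$ and kills $\J^2\Har(Q)$. Under \eqref{eq.gr}, its associated graded map is
\[
\Har^S(Q\otimes_S\Sym_S\Omega_S)\to(R\otimes_Q\Omega_{Q/S})\oplus(R\otimes_S\Omega_S).
\]
This is the quasi-isomorphism of Theorem \ref{thm.HKR} for $k=S$. Therefore
\begin{equation}\label{eq.h}
\Har(Q)/\J^{p+1}\to R\otimes_Q\Omega_{Q/\K}
\end{equation}
is a quasi-isomorphism for $p\ge1$, and the lemma follows.
\end{proof}

\begin{Theorem}\label{thm.indep}
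For $p\ge1$ and $V$ affine, the inclusion $F_p\sC(V)\to\sC(V)$ is a quasi-isomorphism. Up to a zigzag of quasi-isomorphisms of sheaves of DG-Lie algebras, $\sC$ does not depend on the atlas or on the resolution.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem.acyclic}, we can test quasi-isomorphisms on cochains with values in $R$. We have
\[
F_pP(R)=\Hom^*_R(D_p,R),\qquad D_p=\Har(\sT)/\J^{p+1}\ \text{evaluated on the }V_\alpha .
\]
Here $D_p$ is a bounded above complex of projective diagrams of $R$-modules, since its terms are obtained from cellular modules by tensoring with $\sR$. By Lemma \ref{lem.key}, $D_{p+1}\to D_p$ is a quasi-isomorphism for $p\ge1$. It is therefore a homotopy equivalence. Passing to the union over $p$ gives the first statement.

By Lemma \ref{lem.res}, it remains to show that restriction to a subatlas $I'\subseteq I$, which is a morphism of sheaves of DG-Lie algebras, is a quasi-isomorphism. Take $V$ affine with $V\subseteq U_i$ and $i\in I'$. Both \v Cech summands compute $\sF(V)$. So it suffices to prove, for either atlas, that evaluation at $\{i\}$ is a quasi-isomorphism
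\begin{equation}\label{eq.eval}
\Hom^*_R(D_1,R)\to\Hom^*_{\sR(V)}\bigl((D_1)_{\{i\}},\sR(V)\bigr).
\end{equation}
Since $R_\alpha=R_{\alpha\cup\{i\}}$, the left side is unchanged if we restrict the diagrams to the subsets containing $i$. The restriction of $D_1$ still has projective terms, because a diagram induced from $\alpha$ restricts to one induced from $\alpha\cup\{i\}$. It receives a map from the diagram induced by $(D_1)_{\{i\}}$. This map is a quasi-isomorphism, since by Lemma \ref{lem.key} the stalks of both sides at $x$ are compatibly quasi-isomorphic to $\Har(\sR_x)$. It is thus a homotopy equivalence, and its dual is \eqref{eq.eval}.
\end{proof}

\begin{Definition}
Let $\sV$ be a finite ordered affine cover of $X$. We denote by $L=\Tot(\sV,\sC)$ the totalization of the ordered \v Cech semicosimplicial DG-Lie algebra of $\sC$, and we put $T^k_{(X,\sF,\sigma)}=H^k(L)$.
\end{Definition}

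The complex $\sC$ is bounded below. By Lemma \ref{lem.acyclic}, its terms have no higher cohomology on affine open sets. Hence $T^k_{(X,\sF,\sigma)}=\mathbb H^k(X,\sC)=\mathbb H^k(X,F_1\sC)$. Comparing two covers with their union, we see that the homotopy type of $L$ is independent of $\sV$. By Theorem \ref{thm.indep}, it is independent of the other choices.

\begin{Remark}\label{rem.onechart}
Suppose that there is one chart $X\subseteq Y$. Without completing, the same formulas define a sheaf of DG-Lie algebras $\sC_Y$ on $Y$. Each $F_p\sC_Y$ is a complex of vector bundles; its differential is $\Oh_Y$-linear because $m$ is $\Oh_Y$-multilinear. The proof of Lemma \ref{lem.acyclic} applies to $\sC_Y$, and completion does not change the cochains with values in $\sR$. So $F_p\sC_Y\to F_p\sC$ is a quasi-isomorphism over every affine open subset of $Y$.

The elements $(\phi,0)$ with $\phi_n=0$ for $n\le\ell+3$ form a DG-Lie ideal of $\sC_Y$, concentrated in degrees $\ge3$. The quotient $\overline\sC_Y$ is bounded. For $A\in\Art_\K$, put
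\[
\sC_A=\sum_{p\ge1}F_p\overline\sC_Y\otimes\m^p\ \subseteq\ \overline\sC_Y\otimes\m .
\]
This is a bounded complex of vector bundles on $Y$ with a nilpotent bidifferential DG-Lie bracket, and it is functorial in $A$.
\end{Remark}

\begin{Example}\label{ex.smooth}
Let $X\subseteq Y$ be the zero locus of a regular section of a vector bundle, and let $\sB$ be its Koszul complex. Assume that $\sE$ is locally free as a graded $\sB$-module. The derivations of $\sT$ give a DG-Lie subalgebra
\[
\Der^*(\sT,\sT)\oplus\sE[-1]\subseteq F_1\sC_Y,
\]
which is a bounded complex of vector bundles. This inclusion is a quasi-isomorphism. Indeed, $Q=\Sym_\sB\sE$ is locally a free graded commutative $\Oh_Y$-algebra, and it agrees with $\sT$ in weights $\le1$. So $\Der^*(\sT,\sT)\simeq\Der^*(Q,\sR)$. The map from the latter to the first-order cochains with values in $\sR$ is dual to \eqref{eq.h}. The proof that \eqref{eq.h} is a quasi-isomorphism used only the freeness of $Q$, and both its sides are bounded above complexes of projective modules.

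For $X=Y$ and $\sB=\Oh_X$, the derivations of $\sT$ are the derivations of the pair $(\Oh_X,\sE)$. In this case the subalgebra is the DG-Lie algebroid \eqref{eq.IM} of \cite{IM}.
\end{Example}

\section{Deformation of triples $(X,\sF,\sigma)$}

A deformation of $(X,\sF,\sigma)$ over $A$ consists of a flat deformation $X_A$ of $X$, an $A$-flat coherent sheaf $\sF_A$ on $X_A$ deforming $\sF$, and a section $\sigma_A$ lifting $\sigma$. With the isomorphisms that reduce to the identity, they form a groupoid $\Def_{(X,\sF,\sigma)}(A)$.

The pair $(X_A,\sF_A)$ amounts to a sheaf of flat weighted $A$-algebras $\sR_A=\Oh_{X_A}\oplus\sF_A$ with reduction $\sR$. There is no need to prescribe a unit. Indeed, $1$ lifts uniquely to an idempotent, and this idempotent acts as the identity by Nakayama's lemma.

\subsection*{The affine case}
Let $V\subseteq X$ be affine and put $C=\sC(V)$. For $\xi=(\mu,t)\in C^1\otimes\m$, write $m^\xi=m+\mu$ and $s^\xi=s+t$. The curvature $d\xi+\frac12[\xi,\xi]$ has two components. One is $m^\xi\circ m^\xi$. The other is the total \v Cech differential of $s^\xi$, formed using $m_1^\xi$.

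Let $\xi$ be a Maurer--Cartan element. Then $(\widehat\sT_\alpha\otimes A,m_1^\xi)$ is a bounded complex of flat $A$-modules whose reduction resolves $\sR|_{V_\alpha}$. So it resolves a flat deformation of this sheaf, and the same holds for sections over $V_\alpha$. The operation $m_2^\xi$ is commutative, and associative up to the homotopy $m_3^\xi$. It therefore makes the cohomology sheaf a weighted algebra. The transition maps between these algebras reduce to the identity, so they are isomorphisms. The algebras thus glue to a sheaf $\sR_A$ on $V$, and $s^\xi$ induces a section $\sigma_A$. We put $\Phi(\xi)=(\sR_A,\sigma_A)$.

If $e^{(\phi,x)}*\xi=\xi'$, then $e^{\phi_1}$ is an isomorphism of complexes. It is multiplicative up to homotopy, and it sends $s^\xi$ to a cocycle cohomologous to $s^{\xi'}$. So it induces an isomorphism $\Phi(\xi)\to\Phi(\xi')$. If $(\phi,x)$ is $d_\xi$-exact, then $\phi_1$ is null-homotopic and this isomorphism is the identity. We obtain a functor
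\[
\Phi\colon\Del_C(A)\to\Def_{(V,\sF,\sigma)}(A),
\]
compatible with base change in $A$ and with restriction to smaller affine open sets.

Now fix any deformation $(\sR_A,\sigma_A)$ on $V$. As $V_{\{i\}}$ is affine and $Y_i$ is smooth, the map $V_{\{i\}}\to Y_i$ extends to the deformation of $V_{\{i\}}$. The products of these extensions give a morphism of diagrams of rings
\[
\rho\colon S\to R_A:=(\sR_A(V_\alpha))_\alpha ,
\]
which makes $R_A$ a diagram of finitely generated $S$-modules. A \emph{marking} is an $A$-linear differential operator $q\colon T^0\otimes A\to R_A$ lifting $\eps$. We extend it by zero in negative degrees. Markings exist, because $T^0$ is projective.

\begin{Lemma}\label{lem.marking}
If $(\sR_A,\sigma_A)=\Phi(\xi)$, then the projection to cohomology $q\colon T^0\otimes A\to R_A$ is a marking, for every choice of $\rho$.
\end{Lemma}

\begin{proof}
We work at a fixed $\alpha$ and use unshifted notation. Let $r$ bound the orders of $\mu_1$ and $\mu_2$. Given $f\in S$, choose $a=a_0+a_1$, with $a_0\in B^0$ and $a_1\in B^0\otimes\m$, such that $q(a)=\rho(f)$. The $S$-linear map $b\mapsto a_0b-fb$ sends $T^0$ into $\ker\eps$. By projectivity, it equals $\de h$ for an $S$-linear map $h\colon T^0\to T^{-1}$. Since $q\de=-q\mu_1$ and $q(a)q(b)=q(ab+\mu_2(a,b))$, we get
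\[
\rho(f)q(b)-q(fb)=q(G_fb),\qquad G_f=-\mu_1h+a_1+\mu_2(a,-).
\]
Here $G_f$ has order $\le r$ and coefficients in $\m$.

Let $M_k$ be the space of maps $qG$ with $G\in\sum_{j\ge0}\operatorname{Diff}^{\le k+(r+1)j}(T^0,T^0)\otimes\m^j$. The identity $[f,qG]=q(G_fG+[f,G])$ gives $[f,M_k]\subseteq M_{k-1}$. We have $q\in M_0$, and $M_k=0$ for $k\ll0$ because $\m$ is nilpotent. Hence $q$ is a differential operator.
\end{proof}

Composition with a marking gives a map $q_*\colon C\otimes\m\to C(\m R_A)$. By flatness and Lemma \ref{lem.acyclic}(1), its graded pieces for the $\m$-adic filtrations are the surjections $\eps_*\otimes\m^j/\m^{j+1}$. So $q_*$ is surjective. Moreover, its kernel $N_q$ is filtered with graded pieces
\begin{equation}\label{eq.Nq}
\operatorname{gr}^jN_q=C(\ker\eps)\otimes\m^j/\m^{j+1},\qquad j\ge1,
\end{equation}
and these are acyclic by Lemma \ref{lem.acyclic}(2).

Let $m^R$ denote the product of $R_A$. We say that $\xi\in C^1\otimes\m$ is \emph{adapted} to $q$ if
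\[
qm^\xi_1=0,\qquad qm^\xi_2=m^R(q,q),\qquad q(s^\xi)=\sigma_A .
\]
For $n\ge3$ we have $qm_n^\xi=0$ for degree reasons. So these conditions prescribe exactly the value of $q_*\xi$ in $C^1(\m R_A)$. Adapted elements therefore exist and form a coset of $N_q^1$.

The space $N_q$ is closed under brackets. If $\xi$ is adapted, then for every cochain $\psi$,
\[
q(m^\xi\circ\psi)=m^R(q\psi\otimes q+q\otimes q\psi).
\]
Together with $qm_1^\xi=0$, this shows that $d_\xi$ preserves $N_q$. Taking $\psi=m^\xi$, it also shows that the curvature of $\xi$ lies in $N_q$, because $m^R$ is associative and $\sigma_A$ is a global section.

\begin{Proposition}\label{prop.affine}
For $V$ affine, $\Phi$ is an equivalence of groupoids.
\end{Proposition}

\begin{proof}
\emph{Essential surjectivity.} Given a deformation, choose a marking $q$ and an adapted element $\xi$. Suppose that its curvature lies in $C\otimes\m^j$. By the Bianchi identity, the class of the curvature in $\operatorname{gr}^jN_q$ is closed. By \eqref{eq.Nq}, it is the differential of the class of some $\zeta\in N^1_q\cap(C\otimes\m^j)$. Then $\xi-\zeta$ is adapted and has curvature in $C\otimes\m^{j+1}$. After finitely many steps we obtain an adapted Maurer--Cartan element $\xi$. The map $q$ induces a morphism of deformations $\Phi(\xi)\to(\sR_A,\sigma_A)$, which is an isomorphism by flatness.

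\emph{Fullness.} Let $\theta\colon\Phi(\xi)\to\Phi(\xi')$ be an isomorphism, and use it to identify the two deformations. By Lemma \ref{lem.marking}, the two projections $q,q'$ are markings, to which $\xi,\xi'$ are respectively adapted. Since $q'_*$ is surjective, there is an operator $u$ on $T^0$ with coefficients in $\m$ such that $q'u=q-q'$. Extend $u$ by zero, and put $a=\log(1+u)\in C^0\otimes\m$. Then $q'e^a=q$, so $e^a*\xi$ is adapted to $q'$.

It follows that $e^a*\xi-\xi'$ is a Maurer--Cartan element of $(N_{q'},d_{\xi'})$. By \eqref{eq.Nq} and Theorem \ref{thm.GM}, it is gauge equivalent to zero. So $e^be^a*\xi=\xi'$ for some $b\in N_{q'}^0$. The action of $e^b$ on $T^0\otimes A$ preserves $q'$, and hence $\Phi(e^be^a)=\theta$.

\emph{Faithfulness.} Suppose that $a=(\phi,x)$ satisfies $e^a*\xi=\xi$ and $\Phi(e^a)=\mathrm{id}$, and let $q$ be the projection. Then $d_\xi a=0$ and $qe^{\phi_1}=q$. Taking the logarithm gives $q\phi_1=0$. The components $x$ and $\phi_n$, for $n\ge2$, take values in $T^{<0}\otimes A$. Hence $a$ is a cocycle of $(N_q,d_\xi)$, which is acyclic by \eqref{eq.Nq}. So $a$ is $d_\xi$-exact, and $e^a$ is the identity of $\xi$ in the Deligne groupoid.
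\end{proof}

\subsection*{The general case}

\begin{Theorem}\label{thm.main}
Let $X$ be a separated scheme of finite type over $\K$, $\sF$ a coherent sheaf and $\sigma\in H^0(X,\sF)$. Let $L=\Tot(\sV,\sC)$ be defined by any atlas, resolution and finite affine cover.
\begin{enumerate}
\item There is an equivalence $\Del_L(A)\simeq\Def_{(X,\sF,\sigma)}(A)$, natural in $A\in\Art_\K$.
\item The homotopy type of $L$ is independent of all choices. If $X$ is a smooth variety, $L$ is quasi-isomorphic to the DG-Lie algebra of derived global sections of \eqref{eq.IM}.
\item The inclusion $F_p\sC\to\sC$ is a quasi-isomorphism for $p\ge1$. In particular, $\mathbb H^k(X,F_1\sC)$ is the space of infinitesimal automorphisms for $k=0$, the tangent space for $k=1$, and an obstruction space for $k=2$.
\item Suppose that $X$ is closed in a smooth variety $Y$, and let $\mathcal W$ be a finite affine cover of $Y$. Then the bounded complex of vector bundles $\sC_A$ of Remark \ref{rem.onechart} satisfies $\Del(\Tot(\mathcal W,\sC_A))\simeq\Def_{(X,\sF,\sigma)}(A)$, naturally in $A$.
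\end{enumerate}
\end{Theorem}

\begin{proof}
Intersections of members of $\sV$ are affine. By Lemma \ref{lem.acyclic}(3) and Theorem \ref{thm.descent}, $\Del_L$ is equivalent to the groupoid of descent data for the groupoids $\Del_{\sC(V)}$. By Proposition \ref{prop.affine}, this is the groupoid of descent data for local deformations of the triple. Sheaves of algebras and their sections glue, and (1) follows. Items (2) and (3) follow from Theorem \ref{thm.indep}, Example \ref{ex.smooth} and (1).

For (4), let $\sV$ be the trace of $\mathcal W$ on $X$, and consider the morphism
\[
N=\sum_{p\ge1}\Tot(\mathcal W,F_p\sC_Y)\otimes\m^p\longrightarrow L\otimes\m .
\]
Filter the source by the sums over $p\ge j$ and the target by $L\otimes\m^j$. The $j$-th graded piece is the map $\Tot(\mathcal W,F_j\sC_Y)\to L$, tensored with $\m^j/\m^{j+1}$. It is a quasi-isomorphism by Theorem \ref{thm.indep} and Remark \ref{rem.onechart}. Theorem \ref{thm.GM} gives $\Del(N)\simeq\Del_L(A)$. Finally, $N\to\Tot(\mathcal W,\sC_A)$ is bijective in degrees $\le2$, so it does not change the Deligne groupoid.
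\end{proof}

The application to pairs (variety, divisor) in \cite{IM} now extends to arbitrary closed embeddings.

\begin{Corollary}
Let $Z$ be a closed subscheme of $X$. The groupoid of deformations of the pair $(X,Z)$ is equivalent to the Deligne groupoid of the DG-Lie algebra $L$ associated with $(X,\Oh_Z,1)$.
\end{Corollary}

\begin{proof}
In a deformation of this triple, $\sigma_A$ generates $\sF_A$ by Nakayama's lemma. So $(\sF_A,\sigma_A)$ is uniquely isomorphic to $(\Oh_{Z_A},1)$, for a unique $A$-flat closed subscheme $Z_A\subseteq X_A$. Now apply Theorem \ref{thm.main}.
\end{proof}

\section{Coherent DG-Lie algebras on normal varieties}

The deformations of $(X,\Oh_X,1)$ are those of $X$. We now determine, for normal $X$, when they admit a model of the same kind as \eqref{eq.IM}.

\begin{Definition}\label{def.model}
Let $X\subseteq X'$ be a closed embedding with nilpotent ideal. A \emph{coherent DG-Lie model} on $X'$ is a complex $\sL$ of coherent $\Oh_{X'}$-modules with a DG-Lie bracket given by bidifferential operators, together with equivalences $\Del_{\sL(V)}\simeq\Def_V$ for the affine open sets $V\subseteq X$, compatible with restrictions. We require the resulting identification of infinitesimal automorphisms $\mathcal H^0(\sL)\cong\Theta_X$ to be $\Oh_{X'}$-linear and to preserve brackets.
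\end{Definition}

The bracket of a DG-Lie algebroid is bidifferential of order one. In Definition \ref{def.model} the order is arbitrary and no anchor is given, so we have to construct one. For the related structure theory of local Lie algebras and Lie pseudoalgebras, see \cite{Ki,BDK}. In the following proof, the weights are of Leray--Volevich type \cite{Vo}, and the trace argument is modelled on Gabber's \cite{Ga}.

\begin{Lemma}\label{lem.anchor}
Let $U$ be a smooth variety of dimension $n\ge2$, and $U'$ a nilpotent thickening of $U$. Let $\sG$ be a coherent sheaf on $U'$ with a bidifferential Lie bracket, and $\sZ\subseteq\sG$ a coherent Lie subalgebra. Every surjective $\Oh_{U'}$-linear Lie morphism $\pi\colon\sZ\to\Theta_U$ extends to a $\K$-linear morphism of sheaves $\tau\colon\sG\to\Theta_U$.
\end{Lemma}

\begin{proof}
Let $\F=\K(U)$, lifted to a coefficient field over $\K$ of the generic local ring of $U'$. The generic stalks $Z\subseteq G$ are finite-dimensional over $\F$. Choose a transcendence basis $x_1,\dots,x_n$ of $\F$ and a basis $G\cong\F^r$. Then $\ad a$, for $a\in G$, is an $r\times r$ matrix of differential operators. Its order is bounded independently of $a$, and its coefficients are differential operators in $a$.

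Let $\eta_i$ be the fibre coordinates of $T^*U$ corresponding to $\de_{x_i}$. We regard vector fields as linear functions of $\eta$. Let $\E$ be an algebraic closure of $\F(\eta)$, with a compatible choice of powers $\eta_1^q$, $q\in\Q$. Let $\E_0\subset\E$ be the algebraic closure of $\F(\eta_2/\eta_1,\dots,\eta_n/\eta_1)$, and put $\E_q=\eta_1^q\E_0$. The derivations $\de_{x_i}$ and $\de_{\eta_i}$ extend to $\E$, and so does the Poisson bracket.

Let $\W$ be the skew field of formal microdifferential operators. Its elements are the series $\sum_{q\le q_0}u_q$, with $u_q\in\E_q$ and with exponents $q$ of bounded denominator. The product is
\[
u\cdot v=\sum_J\frac1{J!}\,\de_\eta^Ju\;\de_x^Jv .
\]
It contains the differential operators, and the series with integer exponents form a skew subfield $\W_\Z$. For a matrix $Q$ of order $\le q$, let $\smb_qQ$ be its component of degree $q$.

\emph{Step 1: an optimal frame.} For $g\in GL_r(\W_\Z)$, let $o_{ij}\in\Z\cup\{-\infty\}$ be the maximum, over $a\in G$, of the order of the $(i,j)$ entry of $g(\ad a)g^{-1}$. For $\kappa\in\Q$, consider the inequalities $o_{ij}+w_i-w_j\le\kappa$. They have a solution $w\in\Q^r$ exactly when the mean of the $o_{ij}$ along every simple cycle of indices is at most $\kappa$. Let $\kappa(g)$ be the maximum of $1$ and these means. It belongs to $\frac1{r!}\Z$, so we can choose $g$ minimizing $\kappa=\kappa(g)$. With a corresponding $w$, put
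\[
\Lambda=\operatorname{diag}(\eta_1^{w_i}),\qquad Q_a=\Lambda g(\ad a)g^{-1}\Lambda^{-1}.
\]
These matrices have order $\le\kappa$. Their symbols $\smb_\kappa Q_a$ commute, because $[Q_a,Q_b]=Q_{[a,b]}$ has order less than $2\kappa$.

We claim that, if $\kappa>1$, these symbols are not all nilpotent. Grade $\E_0^r$ by the classes of the $w_i$ in $\Q/\Z$. The matrices $\eta_1^{-\kappa}\smb_\kappa Q_a$ are homogeneous for this grading. If all of them are nilpotent, their iterated common kernels form an exhaustive flag of graded subspaces. Hence some degree-preserving $h\in GL_r(\E_0)$ makes them strictly triangular, for a suitable ordering of the indices. Then $g'=\Lambda^{-1}h\Lambda g$ belongs to $GL_r(\W_\Z)$. For $g'$, the inequalities $o_{ij}+w_i-w_j\le\kappa$ hold, and at least one of them is strict along every cycle. So $\kappa(g')<\kappa$, a contradiction.

\emph{Step 2: brackets of eigenvalues.} Let $\lambda\colon G\to\E_\kappa$ range over the joint eigenvalues of the symbols. After conjugating by $GL_r(\E_0)$, the symbols are block diagonal, with one upper triangular block of diagonal $\lambda(a)$ for each $\lambda$. The $Q_a$ are conjugates of $\ad a$ by a fixed matrix, so each $\lambda$ is a differential operator in $a$ with coefficients in $\E$.

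Choose $c\in G$ such that the values $\lambda(c)$ are distinct. The commutator with $\smb_\kappa Q_c$ is then invertible on off-diagonal blocks. By successive approximation, we can conjugate by a matrix of the form $1+(\text{negative order})$ so that $Q_c$ is exactly block diagonal. Since $[Q_c,Q_a]$ has order $\le\kappa$, the off-diagonal blocks of every $Q_a$ now have order $\le0$. Hence the diagonal blocks satisfy
\[
[Q_a^\lambda,Q_b^\lambda]=Q^\lambda_{[a,b]}+(\text{order}\le0).
\]
The trace of the left side is $\sum_{i,j}[(Q^\lambda_a)_{ij},(Q^\lambda_b)_{ji}]$. By triangularity of the symbols, its component of degree $2\kappa-1>0$ is the size of the block times $\{\lambda(a),\lambda(b)\}$. Comparing with the right side gives
\begin{equation}\label{eq.poisson}
\{\lambda(a),\lambda(b)\}=\begin{cases}0&\text{if }\kappa>1,\\ \lambda([a,b])&\text{if }\kappa=1.\end{cases}
\end{equation}

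Suppose that $\kappa>1$. By Step 1, $\lambda(b)\ne0$ for some $\lambda$ and $b$. By Euler's identity, the restriction of $\{\lambda(b),-\}$ to $\F$, namely $\sum_i\de_{\eta_i}\lambda(b)\,\de_{x_i}$, is nonzero. The differential operator $f\mapsto\lambda(fb)$ on $\F$ is nonzero as well. The principal symbol of $f\mapsto\{\lambda(b),\lambda(fb)\}$ is the product of their principal symbols, so this operator is nonzero. This contradicts \eqref{eq.poisson}. Therefore $\kappa=1$.

\emph{Step 3: some $\lambda$ extends $\pi$.} Write $Q_a=\Gamma(\ad a)\Gamma^{-1}$ with $\Gamma\in GL_r(\W)$. Let $\iota$ be the $r\times k$ matrix of the inclusion $Z\subseteq G$. Column reduction, with pivots of maximal order, gives $\delta\in GL_k(\W)$ such that $M=\Gamma\iota\delta$ has order $0$ and contains a $k\times k$ identity submatrix. For $z\in Z$, put $Q'_z=\delta^{-1}(\ad z|_Z)\delta$, and let $\Pi=\pi\delta\ne0$. Then
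\[
Q_zM=MQ_z',\qquad \Pi Q_z'=(\ad\pi(z))\,\Pi .
\]
The first identity shows that $Q'_z$ has order $\le1$. It also shows that the injective matrix $\smb_0M$ intertwines $\smb_1Q'_z$ with $\smb_1Q_z$. The operator $\ad\pi(z)$ on vector fields has scalar symbol $\pi(z)$. Taking leading symbols in the second identity, we see that $z\mapsto\pi(z)$ is a joint eigenvalue of the $\smb_1Q'_z$. It is therefore one of the $\smb_1Q_z$. So $\lambda|_Z=\pi$ for some $\lambda$.

\emph{Step 4: regularity.} The coefficients of this $\lambda$ lie in a finite extension of $\F(\eta)$. Compose $\lambda$ with the normalized trace of that extension, which commutes with derivations. We obtain a differential operator $\tau\colon G\to\F(\eta)$ whose values are homogeneous of degree $1$. By \eqref{eq.poisson},
\begin{equation}\label{eq.equiv}
\tau|_Z=\pi,\qquad \tau([z,a])=\{\pi(z),\tau(a)\}\quad\text{for }z\in Z,\ a\in G.
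\end{equation}
The maximal ideal of the generic local ring of $U'$ is nilpotent, so $\tau$ is also a differential operator over that ring.

Let $V\subseteq U$ be affine. Then $\tau(\sG(V))$ lies in a finitely generated $\Oh(V)$-module, namely the image of a jet module. So its elements have poles of bounded order along any prime divisor $H\subset T^*V$. Suppose that $\tau(a)$, with $a\in\sG(V)$, has a pole of maximal positive order along $H$. The Hamiltonian fields of the vector fields on $V$ span the tangent space of $T^*V$ away from the zero section, which has codimension $n\ge2$. Since $\sZ(V)\to\Theta(V)$ is surjective, some $\{\pi(z),-\}$ with $z\in\sZ(V)$ is not tangent to $H$. By \eqref{eq.equiv}, $\tau([z,a])$ then has a pole of higher order, a contradiction.

So $\tau(a)$ is regular on $T^*V$ and homogeneous of degree $1$. In other words, it is a vector field on $V$.
\end{proof}

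\begin{Theorem}\label{thm.rigid}
For a normal variety $X$, the following are equivalent:
\begin{enumerate}
\item $\sT^1_X=0$;
\item the deformations of $X$ have a coherent DG-Lie model on $X$ that is a DG-Lie algebroid;
\item the deformations of $X$ have a coherent DG-Lie model on some nilpotent thickening of $X$.
\end{enumerate}
\end{Theorem}

\begin{proof}
If (1) holds, every deformation of an affine open subset is trivial, and $\Theta_X$ is a model. So (1) implies (2), and (2) clearly implies (3).

Assume (3), with model $\sL$ and equivalences $\Psi$. Normal curves are smooth, so we may suppose $\dim X\ge2$. Let $U$ be the smooth locus. Apply Lemma \ref{lem.anchor} over $U$ to $\sG=\sL^0$, to $\sZ=\ker(d\colon\sL^0\to\sL^1)$, and to the projection $\pi\colon\sZ\to\mathcal H^0(\sL)=\Theta$.

Let $V\subseteq X$ be affine. Every first-order deformation of $V$ is isomorphic to $\Psi(\xi)$ for a cocycle $\xi\in\sL^1(V)$. Cover $V\cap U$ by affine open sets $V_i$. They are smooth, hence rigid, so $\xi|_{V_i}=-da_i$ with $a_i\in\sL^0(V_i)$. Each $a_i$ gives an isomorphism $\Psi(0)|_{V_i}\to\Psi(\xi)|_{V_i}$. On overlaps, these isomorphisms differ by the infinitesimal automorphisms
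\[
\pi(a_i-a_j)=\tau(a_i)-\tau(a_j).
\]
After correction by the automorphisms $-\tau(a_i)$, they glue to an isomorphism over $V\cap U$.

Let $j\colon V\cap U\to V$ be the inclusion. By normality, $\Oh_V=j_*j^*\Oh_V$. The same equality holds for the structure sheaf of any first-order deformation, since it is an extension of $\Oh_V$ by $\Oh_V$. Hence $\Psi(0)\cong\Psi(\xi)$ on all of $V$. So all first-order deformations of $V$ are isomorphic, and $\sT^1_X=0$.
\end{proof}

\begin{Example}
The cone $X=\{xy=z^2\}\subset\mathbb A^3$ is normal, and $\sT^1_X$ has length one. By Theorem \ref{thm.rigid}, it has no coherent DG-Lie model on any of its infinitesimal neighbourhoods. By Example \ref{ex.smooth} and Theorem \ref{thm.main}, its deformations are controlled by a bounded complex of vector bundles on $\mathbb A^3$. So the nilpotency assumption in Theorem \ref{thm.rigid} cannot be dropped.
\end{Example}

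\end{document}
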